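# A short proof of the existence theorem for higher local fields

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

By a 0-dimensional local field we mean a finite field. For $n\ge1$, an $n$-dimensional local field is a complete discrete valuation field whose residue field is an $(n-1)$-dimensional local field. For such a field $K$, Kato [7] constructed a reciprocity map $K_n(K)\to \mathrm{Gal}(K^{\rm ab}/K)$ on the Milnor $K$-group, and in [10] he determined which subgroups of $K_n(K)$ are norm groups.

His answer uses ind-pro-objects in place of a topology. Let $\mathcal F_0$ be the category of finite sets and $\mathcal F_{j+1}=\mathrm{ind}(\mathrm{pro}(\mathcal F_j))$. The field $K$ is the set of points of a ring object $\underline K$ of $\mathcal F_n$, recalled in 1.1. The object $\underline{K^*}$ represents $X\mapsto[X,\underline K]^*$. A homomorphism $\varphi$ from $K_q(K)$ to an abelian group $A$ is *continuous* if $(x_1,\dots,x_q)\mapsto\varphi\{x_1,\dots,x_q\}$ is induced by a morphism $(\underline{K^*})^q\to A$, with $A$ regarded as an object of $\mathrm{ind}(\mathcal F_0)$. A subgroup $N$ is *open* if $K_q(K)\to K_q(K)/N$ is continuous.

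We give a new proof of the two main theorems of [10], with these definitions and in all characteristics.

**Theorem 1.** *For an $n$-dimensional local field $K$, the map $L\mapsto N_{L/K}K_n(L)$ is a bijection between the finite abelian extensions of $K$ and the open subgroups of finite index of $K_n(K)$.*

Let $H^r(K)=H^r(K,\mathbb Q/\mathbb Z(r-1))$ (see Notation). For $q+r=n+1$, the product and the isomorphism $\mathrm{inv}\colon H^{n+1}(K)\simeq\mathbb Q/\mathbb Z$ give
$$\Phi\colon H^r(K)\to \mathrm{Hom}(K_q(K),\mathbb Q/\mathbb Z),\qquad \Phi(w)(\xi)=\mathrm{inv}\{w,\xi\}.$$

**Theorem 2.** *For $0\le r\le n+1$, the map $\Phi$ identifies $H^r(K)$ with the group of continuous characters of finite order of $K_{n+1-r}(K)$. For $r>n+1$ one has $H^r(K)=0$.*

The last assertion is taken from [7], as it is in [10].

The longest part of [10], its sections 3 and 4, serves to show that $\Phi(w)$ is continuous. It develops Milnor $K$-theory for the rings $[X,\underline K]$ and expresses a universal symbol through norms along trees of field extensions. We replace this by the following criterion. The Borel sets of $K$ are those defined by its iterated series expansions.

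**Theorem 3.** *Let $q\ge1$ and let $\varphi$ be a character of finite order of $K_q(K)$. If $x\mapsto\varphi\{x,c_2,\dots,c_q\}$ is a Borel function on $K^*$ for all $c_2,\dots,c_q\in K^*$, then $\varphi$ is continuous.*

The characters $\Phi(w)$ satisfy this criterion for a formal reason: a cohomology class which dies in $K$ already dies in a finitely generated subfield. Thus their continuity needs no ramification theory and no explicit reciprocity law. Kato's auxiliary results on norm groups of cohomology classes [10, Theorem 3 and Proposition 1] are neither used nor reproved.

Section 1 translates continuity into a condition on the digits of series expansions.

Section 2 reduces Theorem 3 to $q=1$ by a finite factorization in $K^*$. Reducing symbols to those in which all entries but one are local parameters is an idea from the theory of topological $K$-groups (Parshin [13], Zhukov [14], Fesenko [5]).

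Section 3 treats $q=1$ by adapting Banach's argument that measurable homomorphisms are continuous [1, Ch. I].

Sections 4 and 5 show that $\Phi$ is injective and reaches every continuous character of finite order. Here we follow the plan of [10, §5], with symbol computations of the kind found in [9] and [3, §4]. We need only generators for the graded pieces of the unit filtration, and one de Rham complex supplies them all.

Parshin [13] in characteristic $p$ and Fesenko [4] in general proved existence theorems for a topological notion of openness, using the structure of topological $K$-groups and explicit pairings. Galet [6] extended the non-degeneracy of Kato's pairing to other coefficients, without describing the image. We use none of these results.

**Table of contents.**

1. Continuity in terms of digits.
2. Reduction to one variable.
3. Borel characters.
4. The pairing modulo the residue characteristic.
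5. Proofs of Theorems 2 and 1.

**Notation.** Throughout, $K$ is an $n$-dimensional local field with last residue field $k_0$. If $n\ge1$, then $\mathcal O,v,\pi,k$ denote its valuation ring, its valuation, a prime element and its residue field. A bar denotes reduction to $k$. The set of morphisms $X\to Y$ is $[X,Y]$.

For a field $E$ and a prime power $m=p^s$, let $H^r_m(E)$ be $H^r(E,\mu_m^{\otimes(r-1)})$ if $p\ne\operatorname{char}E$, and $H^1(E,W_s\Omega^{r-1}_{\log})$ if $p=\operatorname{char}E$. Put $H^r(E)=\bigoplus_p\varinjlim_sH^r_{p^s}(E)$, which is zero for $r<0$. These functors commute with filtered unions of fields. Their sum over $r$ is a right module over Milnor $K$-theory, with product $\{w,\xi\}$ and the usual projection formulas.

If $\operatorname{char}E=p$, then $H^r(E)$ is $p$-divisible and $H_p^{r+1}(E)$ is the cokernel of
$$F-1\colon\Omega_E^r\to\Omega_E^r/d\Omega_E^{r-1},$$
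where $F$ sends $x\operatorname{dlog}y_1\wedge\dots\wedge\operatorname{dlog}y_r$ to $x^p\operatorname{dlog}y_1\wedge\dots\wedge\operatorname{dlog}y_r$. The class of the first of these forms is $\{[x],y_1,\dots,y_r\}$, where $[x]$ is the Artin–Schreier character of $x$.

We quote the following algebraic results, none of which involves continuity (see [12] for a survey of the first two).

**(A)** ([7, §3], [9].) One has $H^r(K)=0$ for $r>n+1$. There is an isomorphism $\mathrm{inv}_K\colon H^{n+1}(K)\to\mathbb Q/\mathbb Z$ compatible with corestriction; for $n=0$ it is evaluation at the Frobenius. For $n\ge1$ there are homomorphisms $\iota\colon H^r(k)\to H^r(K)$, giving the unramified characters when $r=1$, such that
$$\{\iota w,u\}=\iota\{w,\bar u\}\quad(u\in\mathcal O^*),\qquad \mathrm{inv}_K\{\iota w,\pi\}=\mathrm{inv}_k(w)\quad(w\in H^n(k)).$$
If $p\neq\operatorname{char}k$, every element of $H_p^r(K)$ has the form $\iota w_1+\{\iota w_2,\pi\}$.

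**(B)** ([7, §3, Theorem 1].) The reciprocity map, which is dual to $\Phi$ for $r=1$, induces $K_n(K)/N_{L/K}K_n(L)\simeq\mathrm{Gal}(L/K)$ for every finite abelian extension $L/K$.

**(C)** ([3, §2 and Theorem 5.12].) For a field $E$ of characteristic $p$, dlog maps $K_r(E)/p$ isomorphically onto the kernel of $F-1$. For $m$ invertible in $K$, the symbol $K_r(K)/m\to H^r(K,\mu_m^{\otimes r})$ is bijective (when $m$ is invertible in $k$, this reduces to the same statement for $k$). For every prime power $m$, the group $H^r_m(K)$ is the $m$-torsion of $H^r(K)$.

## 1. Continuity in terms of digits

### 1.1. The object $\underline K$

We recall the definition from [10]. For $n=0$, $\underline K$ is the finite ring $K$. Let $n\ge1$, and put $R_X=[X,\underline k]$ for $X$ in $\mathcal F_{n-1}$. For $b\geq1$ one lifts $R_X$ to a flat $\mathcal O/\pi^b$-algebra $A_b(X)$, functorially in $X$ and compatibly in $b$, as follows.

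If $\operatorname{char}k=0$, one fixes any coefficient field and takes $A_b(X)=\mathcal O/\pi^b\otimes_kR_X$. If $\operatorname{char}k=p$, one uses [8, §1, Lemma 1] (see also [2, §3]): a $k$-algebra with bijective relative Frobenius has a formally étale lifting to $\mathcal O/\pi^b$, which is unique up to unique isomorphism and is flat. The algebra $R_X$ satisfies the hypothesis by Lemmas 1 and 3 (1) below, applied to $k$. If $K$ too has characteristic $p$, uniqueness gives $A_b(X)=\mathcal O/\pi^b\otimes_kR_X$ for any coefficient field.

The objects representing the $A_b$ form a pro-object $\underline{\mathcal O}$, and $\underline K$ is the ind-object $\underline{\mathcal O}\xrightarrow{\pi}\underline{\mathcal O}\xrightarrow{\pi}\cdots$.

To make this explicit, lift $\mathrm{id}\in R_{\underline k}$ to an element $\sigma$ of $\varprojlim_bA_b(\underline k)$. It gives set-theoretic sections $\sigma\colon R_X\to A_b(X)$, natural in $X$. Replacing $\sigma$ by $(\sigma-\sigma(0))/(\sigma(1)-\sigma(0))$, we arrange that $\sigma(0)=0$ and $\sigma(1)=1$. If $\operatorname{char}K=\operatorname{char}k$ we take $\sigma(x)=1\otimes x$. By flatness, $(x_i)\mapsto\sum_{i<b}\sigma(x_i)\pi^i$ is a bijection $R_X^b\to A_b(X)$. Hence $\underline k^b$ represents $A_b$, and
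$$\underline K=\text{“}\varinjlim_a\text{”}\ \text{“}\varprojlim_b\text{”}\prod_{-a\le i<b}\underline k .$$
On points this is the expansion $x=\sum\sigma(x_{(i)})\pi^i$. We call the $x_{(i)}\in k$ the *digits* of $x$.

### 1.2. Continuous maps

**Definition 1.** Let $X,Y$ be objects of $\mathcal F_n$ and let $Z$ be a set of points of $X$. A map from $Z$ to the points of $Y$ is *continuous* if it is the restriction of the map induced by a morphism $X\to Y$. For this purpose $K^*$ is always regarded as the subset $\{(x,x^{-1})\}$ of $K^2$. Thus a map $f$ to $K^*$ is continuous if both $f$ and $1/f$ are continuous maps to $K$.

Composites and tuples of continuous maps are continuous. So are constants, the ring operations, $\sigma$ and the digits. Every map from a finite set to $K$ is continuous, being a $K$-linear combination of maps to $\{0,1\}\subset k_0$. Since $\underline{\mathcal O}$ is a product of copies of $\underline k$, a map to $\mathcal O$ is continuous if its digits are. Hence a $\pi$-adically uniform limit of continuous maps to $\mathcal O$ is continuous.

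**Lemma 1.** *Let $S$ be a finite set. Morphisms from $\underline K^N$ to $S$ or to $\underline K$ are determined by their effect on points. For $n\geq 1$:*

(1) *A map $K^N\to S$ is continuous if and only if, on each $(\pi^{-a}\mathcal O)^N$, it is a continuous function of finitely many digits of the arguments.*

(2) *A map $K^N\to K$ is continuous if and only if, on each $(\pi^{-a}\mathcal O)^N$, it is bounded and each of its digits is such a function.*

*In particular, continuity on $K^N$ can be checked on the sets $(\pi^{-a}\mathcal O)^N$.*

*Proof.* By the definition of ind- and pro-objects, the two sets of morphisms are
$$\varprojlim_a\varinjlim_b\,[\underline k^{N(a+b)},S],\qquad \varprojlim_a\varinjlim_{a'}\prod_{i\ge-a'}\varinjlim_b\,[\underline k^{N(a+b)},\underline k].$$
By induction on $n$, the inner sets are the sets of continuous maps on points. ∎

**Lemma 2.** (1) *If $f\colon Z\to\mathcal O$ is continuous and $\bar f$ is a continuous map to $k^*$, then $f$ is a continuous map to $K^*$.*

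(2) *A map from $K^*$ to $K$ or to a finite set which depends only on the valuation is continuous.*

(3) *There is a continuous map $\theta_K\colon K^2\to K^*$ with $\theta_K(x,x^{-1})=x$.*

*Proof.* (1) Put $g=\sigma(1/\bar f)$. Then $1/f=g\sum_{j\ge0}(1-fg)^j$, and the series converges uniformly.

(2) Let $\kappa\colon k\to k_0$ be the iterated zeroth digit, so that $\kappa(0)=0$ and $\kappa(1)=1$. For $(x,y)\in K^2$ let $\nu(x,y)$ be the least $i$ with $\kappa(x_{(i)}y_{(-i)})=1$, or $0$ if there is none. On $(\pi^{-a}\mathcal O)^2$ only $|i|\le a$ can qualify, so there $\nu$ is a continuous map to a finite set. By Lemma 1, every map on $K^2$ depending only on $\nu$ is continuous. For $y=x^{-1}$, the product $x_{(i)}y_{(-i)}$ is $1$ if $i=v(x)$ and $0$ otherwise. So $\nu(x,x^{-1})=v(x)$.

(3) This is clear for $n=0$. For $n\geq1$ put $x'=\pi^{-\nu}x$, $y'=\pi^{\nu}y$ and
$$\theta_K(x,y)=\pi^\nu\Big(\sigma\big(\theta_k(x'_{(0)},y'_{(0)})\big)+\sum_{i>0}\sigma(x'_{(i)})\pi^i\Big).$$
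This is a continuous map to $K^*$ by (1) and the proof of (2). ∎

By Lemma 1, $\theta_K$ is a unit of $[\underline K^2,\underline K]$, that is, a morphism $\underline K^2\to\underline{K^*}$. Composing with it, or with the inclusion $\underline{K^*}\to\underline K^2$, we see that a map from $(K^*)^q$ to a finite set is induced by a morphism on $(\underline{K^*})^q$ exactly when it is continuous in the sense of Definition 1. The set $\mathbb Q/\mathbb Z$ retracts onto each of its finite subgroups. So for characters of finite order, Definition 1 agrees with the definition in the introduction.

### 1.3. Characteristic $p$

**Lemma 3.** *Let $K=k_0((t_1))\cdots((t_n))$ have characteristic $p$.*

(1) *Let $m$ be a power of $p$. In the unique expression $x=\sum_{I\in[0,m)^n}t^Iy_I^m$, the $y_I$ are continuous functions of $x$.*

(2) *Let $\psi_K(x)\in\mathbb F_p$ be the trace of the constant coefficient of $x$. Every continuous homomorphism $\ell\colon K\to\mathbb F_p$ has the form $x\mapsto\psi_K(ax)$ with $a\in K$.*

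*Proof.* Both assertions are clear for $n=0$. We use induction, with $\pi=t_n$.

(1) We have $y_{(I',j)}(x)=\sum_sy_{I'}(x_{(ms+j)})\pi^s$, and Lemma 1 applies.

(2) By Lemma 1, $\ell$ kills some $\pi^b\mathcal O$. By induction $\ell(\xi\pi^i)=\psi_k(a_i\xi)$ for $\xi\in k$, where $a_i\in k$. Take $a=\sum_{i<b}a_i\pi^{-i}$. ∎

## 2. Reduction to one variable

A *step function* is a continuous map to a finite set followed by a map from that set to $K^*$.

**Lemma 4.** *Let $m$ be a power of a prime $p$, and let $x,a$ be the coordinates on $Z=K^*\times K^*$. Then $x$ is a finite product of continuous maps $Z\to K^*$, each of one of the following kinds:*

(i) *a step function;*

(ii) *$y^m$, where $y\colon Z\to K^*$ is continuous;*

(iii) *$1-acy^m$, where $c$ is a step function and $y\colon Z\to K$ is continuous.*

*Proof.* If $n=0$, then $x$ is a step function. Let $n\ge1$ and write $x=\pi^{v(x)}x_0$, $a=\pi^{v(a)}a_0$. By Lemma 2 (2), $x_0$ and $a_0$ are continuous maps to $K^*$, and each of $\pi^{v(x)}$, $\pi^{-v(a)}$ is a map of kind (i) times a map of kind (ii). So it suffices to factor $x_0$, and we may use $a_0$ in place of $a$ in (iii).

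Apply the lemma for $k$ to $(\bar x_0,\bar a_0)$. Lift each factor by replacing $\bar a_0,c,y$ with $a_0,\sigma(c),\sigma(y)$. The lifts are continuous maps to $K^*$ by Lemma 2 (1). After dividing $x_0$ by them, we are left with a continuous map $u\colon Z\to1+\pi\mathcal O$.

If $\operatorname{char}k\ne p$, the binomial series for $u^{1/m}$ converges uniformly, and $u$ is of kind (ii).

Let $\operatorname{char}k=p$. With the notation of Lemma 3 for $k$, let $B$ be the finite set of elements $\sigma(t^I)\pi^j$, where $I\in[0,m)^{n-1}$ and $0\le j<m$. For $i\geq1$ and continuous $f\colon Z\to\pi^i\mathcal O$, there are continuous maps $z_c\colon Z\to\pi^{\lfloor i/m\rfloor}\mathcal O$ $(c\in B)$ with
$$cz_c^m\in\pi^i\mathcal O,\qquad f\equiv\sum_{c\in B}a_0cz_c^m \pmod{\pi^{i+1}}.\tag{2.1}$$
Indeed, write $i=ms+j$ with $0\le j<m$, and write the residue of $f/(a_0\pi^i)$ as $\sum t^I\eta_I^m$ by Lemma 3 (1). Take $z_c=\pi^s\sigma(\eta_I)$ for $c=\sigma(t^I)\pi^j$, and $z_c=0$ for the other $c$.

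Suppose $\operatorname{char}K=0$. If $u\equiv1\bmod\pi^i$, apply (2.1) to $1-u$. Then $u/\prod_c(1-a_0cz_c^m)\equiv1\bmod \pi^{i+1}$. After finitely many such steps, $u\equiv1\bmod m^2\pi$. The binomial series for $u^{1/m}$ now converges uniformly, so $u$ is of kind (ii).

Suppose $\operatorname{char}K=p$. Assume given continuous $y_c$ with $cy_c^m\in\pi\mathcal O$ such that $P=\prod_c(1-a_0cy_c^m)$ is congruent to $u$ modulo $\pi^i$. For $i=1$ we can take $y_c=0$. Apply (2.1) to $P-u$ and replace $y_c$ by $y_c+z_c$. As the $m$th power map is additive, the congruence now holds modulo $\pi^{i+1}$. The $y_c$ converge uniformly, and in the limit $u=\prod_c(1-a_0cy_c^m)$. ∎

**Proposition 1.** *Let $q\geq1$. A character $\varphi$ of finite order of $K_q(K)$ is continuous if $x\mapsto\varphi\{x,c_2,\dots,c_q\}$ is continuous for all $c_2,\dots,c_q\in K^*$.*

*Proof.* We may assume that the order $m$ of $\varphi$ is a prime power. Expand $\{x,a\}$ in $K_2(K)/m$ by Lemma 4. A factor of kind (i) contributes $\{c,a\}=\{a^{-1},c\}$, and one of kind (ii) contributes $0$. For $f=1-acy^m$ we have $\{f,a\}=\{f^{-1},c\}$. This follows from $\{f,1-f\}=0$ where $y\ne0$, and is trivial where $y=0$.

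Hence $\{x,a\}$ is a finite sum of symbols $\{f,c\}$ with $f\colon Z\to K^*$ continuous and $c$ a step function. Applying this to adjacent entries from right to left, we get a finite sum
$$\{x_1,\dots,x_q\}=\sum_j\{f_j,c_{j2},\dots,c_{jq}\}\quad\text{in }K_q(K)/m,$$
with continuous $f_j\colon(K^*)^q\to K^*$ and step functions $c_{jl}$. The value of $\varphi$ on the $j$th term is one of finitely many continuous functions $\varphi\{f_j,c_2,\dots,c_q\}$ with constant $c_l$, and the choice is made by a continuous map to a finite set. It is therefore continuous. ∎

## 3. Borel characters

Every subset of a finite field is declared Borel. For $n\ge1$, the digits identify $K$ with a Borel subset of $k^{\mathbb Z}$. This makes $K$, and its subset $K^*$, standard Borel spaces. By Lemma 1 and induction on $n$, continuous maps $K^N\to K$ are Borel. In particular polynomials are.

We use three facts from [11, §§8, 11, 14]. Recall that an *analytic* set is the image of a Borel set under a Borel map of standard Borel spaces.

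- Countable unions and Borel images of analytic sets are analytic.
- An analytic set with analytic complement is Borel (Suslin).
- In a finite Borel partition of $\{0,1\}^{\mathbb N}$, some part is comeagre in a cylinder, that is, in a set obtained by fixing finitely many coordinates (Baire).

### 3.1. Automatic continuity

A character of $K^*$ need not descend to the graded pieces of the unit filtration. For the induction we therefore allow maps which are homomorphisms up to a continuous error.

**Proposition 2.** *Let $G$ be the additive group $K$ or the group $K^*$, written multiplicatively in both cases. Let $f$ be a Borel map from $G$ to a finite abelian group. If $\partial f(x,y)=f(xy)-f(x)-f(y)$ is continuous on $G\times G$, then $f$ is continuous.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. For $G=K$ put $G_i=\pi^i\mathcal O$ $(i\in\mathbb Z)$. For $G=K^*$ put $G_0=\mathcal O^*$ and $G_i=1+\pi^i\mathcal O$ $(i\ge1)$. Subtracting a constant, we assume that $f$ vanishes at the neutral element.

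*Step 1: $f$ vanishes on some $G_i$.* By Lemma 1, $\partial f$ is constant, hence zero, on some $G_b\times G_b$ with $b\geq1$. So $f$ is a homomorphism on $G_b$. If the claim fails, choose $y_j\in G_{b+j}$ with $f(y_j)\ne0$ for every $j$, and put
$$g(\varepsilon)=f\Big(\prod_jy_j^{\varepsilon_j}\Big),\qquad\varepsilon\in\{0,1\}^{\mathbb N}.$$
Each digit of the product depends on finitely many $\varepsilon_j$, so $g$ is Borel. Some fibre of $g$ is comeagre in a cylinder. Switching a coordinate $\varepsilon_j$ which the cylinder leaves free is a homeomorphism of the cylinder, and it changes $g$ by $\pm f(y_j)\neq0$. This gives two disjoint comeagre subsets of the cylinder, which is impossible.

*Step 2: if $f$ is continuous on $G_{i+1}$, then it is continuous on $G_i$.* The group $G_i/G_{i+1}$ is $k$ or $k^*$. The projection $x\mapsto\bar x$ onto it is continuous. It has a continuous Borel section $s$, given by $\sigma(\xi)\pi^i$, $\sigma(\xi)$ or $1+\sigma(\xi)\pi^i$ according to the case. Write $s(\xi\eta)=s(\xi)s(\eta)\gamma$, where $\gamma\in G_{i+1}$ is continuous in $(\xi,\eta)$. Then
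$$\partial(f\circ s)(\xi,\eta)=f(\gamma)+\partial f\big(s(\xi),s(\eta)\big)+\partial f\big(s(\xi)s(\eta),\gamma\big)$$
is continuous. By induction on $n$, so is $f\circ s$. For $x\in G_i$ write $x=s(\bar x)x'$, where $x'\in G_{i+1}$ is continuous in $x$. Then $f(x)=f(s(\bar x))+f(x')+\partial f(s(\bar x),x')$ is continuous.

Thus $f$ is continuous on every $G_i$. For $G=K$ we conclude by Lemma 1. For $G=K^*$ write $x=\pi^{v(x)}x_0$. Then $f(x)=f(\pi^{v(x)})+f(x_0)+\partial f(\pi^{v(x)},x_0)$ is continuous by Lemma 2 (2). ∎

*Proof of Theorem 3.* Apply Proposition 2 to the characters $x\mapsto\varphi\{x,c_2,\dots,c_q\}$, and then Proposition 1. ∎

### 3.2. Characters defined by cohomology classes

**Lemma 5.** *For $w\in H^n(K)$, the character $x\mapsto\mathrm{inv}\{w,x\}$ of $K^*$ is Borel.*

*Proof.* The class $w$ comes from some $w_0\in H^n(E)$, where $E\subset K$ is a countable subfield. An element $x$ lies in the kernel of the character if and only if, for some $N$ and some $y\in K^N$,
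$$\{w_0,x\}=0\quad\text{in }H^{n+1}(E(x,y)).$$
This condition on $(x,y)$ depends only on the ideal of polynomials over $E$ which vanish at $(x,y)$. The ring $E[X,Y_1,\dots,Y_N]$ is countable and noetherian, so it has countably many ideals. The tuples with a given ideal form a Borel set, since they are defined by countably many polynomial equations and inequations.

Hence the kernel is a countable union of projections of Borel sets, and is analytic. So are its cosets. As $w$ has finite order, there are only finitely many cosets, and Suslin's theorem shows that they are Borel. ∎

**Corollary.** *Every $\Phi(w)$ is a continuous character of finite order.*

*Proof.* This is trivial for $q=0$. Otherwise apply Lemma 5 to the classes $\{w,c_2,\dots,c_q\}$ and use Theorem 3. ∎

## 4. The pairing modulo the residue characteristic

This section is purely algebraic. We assume $n\ge1$, $\operatorname{char}k=p$, $q\ge1$ and $r=n+1-q$, allowing $r<0$. Put $e'=p\,v(p)/(p-1)$, which is $\infty$ if $\operatorname{char}K=p$. We identify the $p$-torsion of $\mathbb Q/\mathbb Z$ with $\mathbb F_p$.

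### 4.1. Differential forms

Let $R=\bigoplus_{i\in\mathbb Z}\pi^i\mathcal O/\pi^{i+1}\mathcal O=k[\pi,\pi^{-1}]$. Inside a differential form, an element of $K^*$ stands for its leading term in $R$. Fix $t_1,\dots,t_n\in K^*$ whose leading terms form a $p$-basis, so that $R=\bigoplus_{I\in[0,p)^n}t^IR^p$. The *standard* choice consists of lifts of the variables of $k$, together with $\pi$. Another choice occurs only in the proof of Proposition 3, in characteristic $0$.

The $R$-module $\Omega^j=\Omega^j_R$ is free on the forms $\operatorname{dlog}t_J=\bigwedge_{l\in J}\operatorname{dlog}t_l$ with $|J|=j$. Let $\Omega^j_i$ be the part whose coefficients have degree $i$. The differential $d$ preserves $i$. Put $F(x\operatorname{dlog}t_J)=x^p\operatorname{dlog}t_J$; modulo exact forms this is the inverse Cartier operator.

On forms with coefficients in $t^IR^p$, the map $d$ is exterior multiplication by $\operatorname{dlog}t^I$. This gives an exact complex if $I\ne0$, and is zero if $I=0$. Therefore
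$$\ker d=\operatorname{im}d\oplus\operatorname{im}F,\tag{4.1}$$
and the exact forms are the sums of forms $y^pt^I\operatorname{dlog}t^I\wedge\operatorname{dlog}t_J$.

We have $\Omega_0^j=\Omega_k^j\oplus(\Omega_k^{j-1}\wedge\operatorname{dlog}\pi)$ and $\Omega^n_k=0$. Hence
$$\Omega_0^n/\big(d\Omega_0^{n-1}+(F-1)\Omega_0^n\big)=H_p^n(k)\simeq\mathbb F_p\tag{4.2}$$
by $\mathrm{inv}_k$. Let $\mathrm{Res}\colon\Omega^n\to\mathbb F_p$ be this map on $\Omega^n_0$, and zero on the other $\Omega_i^n$. Then $\mathrm{Res}\circ d=0$ and $\mathrm{Res}\circ F=\mathrm{Res}$.

The pairing $\mathrm{Res}(\beta\wedge\alpha)$ on $\Omega^j_{-i}\times\Omega_i^{n-j}$ is non-degenerate. Indeed, the wedge product is a perfect pairing of $k$-vector spaces into the line $\Omega_0^n$, and $\mathrm{Res}\neq0$.

**Lemma 6.** *Let $\beta\in\Omega^j_{-i}$, and put $\ell(\alpha)=\mathrm{Res}(\beta\wedge\alpha)$ for $\alpha\in\Omega_i^{n-j}$.*

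(1) *If $\ell$ kills the exact forms, then $\beta$ is closed.*

(2) *If $\ell$ kills the closed forms, then $\beta$ is exact.*

(3) *If $i=0$ and $\ell$ kills the exact forms and the image of $F-1$, then $F\beta-\beta$ is exact.*

*Proof.* Assertion (1) follows from $\mathrm{Res}(d\beta\wedge\alpha)=\pm\mathrm{Res}(\beta\wedge d\alpha)$. In (2) and (3) we can therefore write $\beta=d\eta+F\gamma$ by (4.1), with $\gamma\in\Omega^j_{-i/p}$ (and $\gamma=0$ if $p\nmid i$). For $\alpha\in\Omega^{n-j}_{i/p}$ the form $d\eta\wedge F\alpha$ is exact, so $\ell(F\alpha)=\mathrm{Res}(\gamma\wedge\alpha)$. This gives $\gamma=0$ in (2) and $\gamma=\beta$ in (3). ∎

### 4.2. Symbols

For $i\ge1$ let $U_i=U_i^q\subset K_q(K)/p$ be generated by the symbols $\{1-x,y_2,\dots,y_q\}$ with $x\in\pi^i\mathcal O$ and $y_l\in K^*$. Put $U_i^0=0$. If $i>e'$, then $1+\pi^i\mathcal O\subset K^{*p}$ and $U_i=0$.

The Steinberg relation for $(1-x)/(1-xz)$ gives
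$$\{1-x,1-z\}=\Big\{1-xz,\ -x\,\frac{1-z}{1-x}\Big\}\qquad(x,z\in\pi\mathcal O,\ x\ne0).\tag{4.3}$$
So modulo $U_{i+1}$, a generator of $U_i$ depends only on $x\bmod\pi^{i+1}$ and on the leading terms of the $y_l$. It is additive in $x$. It is alternating in the $y_l$, because $\{y,y\}=\{y,-1\}$ and $-1$ is a $p$th power in $R$. Define a homomorphism
$$\rho_i\colon\Omega_i^{q-1}\to U_i/U_{i+1},\qquad x\operatorname{dlog}t_J\mapsto\{1-x,t_J\},$$
where $t_J$ in a symbol stands for the sequence $(t_l)_{l\in J}$.

**Lemma 7.** *The map $\rho_i$ is surjective and kills the exact forms. If $i<e'$, it kills the closed forms.*

*Proof.* Let $a$ be one of the entries $y_l$ of a generator. Modulo $\pi^{i+1}$, the element $x$ is a sum of elements $at^Iy^p$ of valuation $i$, and
$$\{1-at^Iy^p,a\}=-\{1-at^Iy^p,t^I\}\quad\text{in }K_2(K)/p.$$
So the entries can be replaced one at a time by monomials in the $t_l$. This proves surjectivity. The same relation with $a=1$ shows that $\rho_i$ kills the exact forms. If $v(y^p)=i<e'$, then $1-y^p\equiv(1-y)^p\bmod\pi^{i+1}$. So $\rho_i$ also kills the image of $F$, and (4.1) applies. ∎

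Taking leading terms defines $\operatorname{dlog}\colon K_j(K)/p\to\Omega_0^j$. The group $K_j(K)$ is generated by the symbols $\{u_1,\dots,u_j\}$ and $\{u_1,\dots,u_{j-1},\pi\}$ with $u_l\in\mathcal O^*$. So lifting units gives a surjection of $K_j(k)/p\oplus K_{j-1}(k)/p$ onto $(K_j(K)/p)/U_1^j$. Its composite with dlog is the direct sum of the two dlog maps of $k$. By (C),
$$\ker(\operatorname{dlog})=U_1^j,\qquad\operatorname{im}(\operatorname{dlog})=\{\beta\in\Omega^j_0: F\beta-\beta\text{ is exact}\}.\tag{4.4}$$

### 4.3. Computation of the pairing

In this subsection we assume that either $\operatorname{char}K=p$, or $K$ contains a primitive $p$th root of unity $\zeta$. We define $[z]\in H_p^1(K)$ for $v(z)>-e'$.

In the first case, $[z]$ is the Artin–Schreier character. In the second case, $\zeta$ and (C) identify $H_p^j(K)$ with $K_j(K)/p$. We put $\lambda=-(\zeta-1)^p$ and let $[z]$ be the class of $1-\lambda z$. The leading term of $\lambda$ is a $p$th power of degree $e'$.

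In both cases $[z]=\iota[\bar z]$ for $z\in\mathcal O$. In characteristic $0$ this holds because $(1+(\zeta-1)X)^p=1-\lambda z$ reduces to $X^p-X=\bar z$. It follows that
$$\mathrm{inv}\{[z],\xi\}=\mathrm{Res}(\bar z\operatorname{dlog}\xi)\qquad(z\in\mathcal O,\ \xi\in K_n(K)).\tag{4.5}$$
Indeed, by (A) both sides vanish on symbols of units and agree on $\{u_1,\dots,u_{n-1},\pi\}$. We also have
$$\{[z],1-x\}=-\{[xz],x\}\qquad(0\ne x\in\pi\mathcal O,\ xz\in\mathcal O).\tag{4.6}$$
In characteristic $p$ this follows from $z\operatorname{dlog}(1-x)=-\frac{xz}{1-x}\operatorname{dlog}x$ in $\Omega_K^1$. In characteristic $0$ it follows from (4.3), since by (A) the class $[xz]$ annihilates $-1$ and $1+\pi\mathcal O$.

For $0\le i<e'$ let $T_i\subset H_p^r(K)$ be generated by the $\{[z],t_J\}$ with $v(z)\ge-i$ and $|J|=r-1$. In characteristic $p$ the $T_i$ exhaust $H_p^r(K)$, because the $t_l$ form a $p$-basis of $K$. In characteristic $0$, Lemma 7 gives $T_i=U^r_{e'-i}$. By (4.6), $T_i$ annihilates $U_{i+1}^q$.

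**Lemma 8.** (1) *For $0<i<e'$, the rule $z\operatorname{dlog}t_J\mapsto\{[z],t_J\}$ defines a surjective homomorphism $\tau_i\colon\Omega_{-i}^{r-1}\to T_i/T_{i-1}$ which kills the closed forms, and*
$$\mathrm{inv}\{\tau_i\beta,\rho_i\alpha\}=-\mathrm{Res}(\beta\wedge d\alpha).$$

(2) *Let $\operatorname{char}K=0$. The map $\alpha\mapsto\rho_{e'}(\lambda\alpha)$ on $\Omega_0^{q-1}$ kills the exact forms and the image of $F-1$. For $w\in H_p^r(K)=K_r(K)/p$,*
$$\mathrm{inv}\{w,\rho_{e'}(\lambda\alpha)\}=(-1)^r\,\mathrm{Res}(\operatorname{dlog}w\wedge\alpha).$$

*Proof.* (1) In characteristic $0$ we have $\tau_i\beta=\rho_{e'-i}(\lambda\beta)$, and Lemma 7 applies. In characteristic $p$, the map $\tau_i$ is clearly additive and surjective. It kills the closed forms by (4.1), because $y^pt^I\operatorname{dlog}t^I\wedge\operatorname{dlog}t_J$ is exact over $K$ and $[y^p]=[y]$.

For $\beta=z\operatorname{dlog}t_{J'}$ and $\alpha=x\operatorname{dlog}t_J$, formula (4.6) gives
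$$\{[z],t_{J'},1-x,t_J\}=-\{[xz],t_{J'},x,t_J\}.$$
Now use (4.5) and $d\alpha=x\operatorname{dlog}x\wedge\operatorname{dlog}t_J$.

(2) The map kills the exact forms by Lemma 7. It sends $\bar z\operatorname{dlog}t_J$ to $\{\iota[\bar z],t_J\}$, so it kills the image of $F-1$. The formula is (4.5). ∎

### 4.4. Characters of a graded piece

We now drop the assumption on roots of unity.

**Proposition 3.** *Let $i\ge1$ and let $\varphi\colon K_q(K)/p\to\mathbb F_p$ be a homomorphism which kills $U_{i+1}$. Assume that $\varphi(\rho_i\alpha)=\mathrm{Res}(\beta\wedge\alpha)$ for some $\beta\in\Omega_{-i}^r$ and all $\alpha$. Then $\varphi$ agrees on $U_i$ with $\Phi(w)$ for some $w\in H_p^r(K)$.*

*Proof.* First let $K$ be as in 4.3. If $i>e'$, take $w=0$. If $i<e'$, Lemmas 7 and 6 (2) give $\beta=d\gamma$. Then $\varphi(\rho_i\alpha)=\pm\mathrm{Res}(\gamma\wedge d\alpha)$, and by Lemma 8 (1) we can take for $w$ a representative of $\mp\tau_i\gamma$. If $i=e'$, Lemmas 8 (2) and 6 (3) show that $(F-1)(\lambda\beta)$ is exact. By (4.4) there is $w$ with $\operatorname{dlog}w=(-1)^r\lambda\beta$, and Lemma 8 (2) shows that it has the required property.

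In the remaining case let $L=K(\zeta)$. Its degree and its ramification index $\epsilon$ over $K$ are prime to $p$, and its residue extension is separable. So the same $t_l$ satisfy the condition of 4.1 for $L$. Write $N=N_{L/K}$.

For $v_L(x)>0$ we have $N\{1-x,t_J\}=\{N(1-x),t_J\}$, and $N(1-x)$ differs from $1-\mathrm{Tr}\,x$ by terms of larger valuation than $x$. By Lemma 7, the symbols $\{1-x,t_J\}$ with $v_L(x)\ge j$ generate $U_j(L)$. Hence $\varphi\circ N$ kills $U_{\epsilon i+1}(L)$, and
$$\varphi(N\rho_{\epsilon i}\alpha)=\mathrm{Res}_K\mathrm{Tr}(\beta\wedge\alpha).$$
Here Tr acts on the coefficients of forms. It commutes with $d$ and $F$, because each element of $\mathrm{Gal}(L/K)$ does. By (4.2) for $L$, the map $\mathrm{Res}_K\circ\mathrm{Tr}$ in degree $0$ is a multiple of $\mathrm{Res}_L$.

So the first case applies to $\varphi\circ N$, and gives $w_L\in H_p^r(L)$ with $\Phi(w_L)=\varphi\circ N$ on $U_{\epsilon i}(L)$. For $\xi\in U_i$ we obtain
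$$\Phi(\operatorname{cor}w_L)(\xi)=\Phi(w_L)(\xi_L)=[L:K]\,\varphi(\xi).$$
Take $w=[L:K]^{-1}\operatorname{cor}w_L$. ∎

## 5. Proofs of Theorems 2 and 1

By the Corollary in 3.2, $\Phi$ maps $H^r(K)$ to the group of continuous characters of finite order of $K_q(K)$. We prove that this map is bijective for all $q\ge0$ and $r=n+1-q$, by induction on $n$.

For $q=0$ the map is inv. Let $n=0$. For $q\ge2$ both groups vanish. For $q=1$ the assertion is the duality between $H^0(K,\mu_m^{\otimes(-1)})$ and $H^1(K,\mu_m)=K^*/m$ in the cohomology of $\widehat{\mathbb Z}$, for $m$ prime to $\operatorname{char}K$.

From now on $n,q\ge1$. Let $w_1\in H^r(k)$, $w_2\in H^{r-1}(k)$ and $u_l\in\mathcal O^*$. By (A),
$$\begin{aligned}
\Phi(\iota w_1+\{\iota w_2,\pi\})\{u_1,\dots,u_q\}&=(-1)^q\,\Phi(w_2)\{\bar u_1,\dots,\bar u_q\},\\
\Phi(\iota w_1)\{u_1,\dots,u_{q-1},\pi\}&=\Phi(w_1)\{\bar u_1,\dots,\bar u_{q-1}\},
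\end{aligned}\tag{5.1}$$
and these characters kill all symbols with an entry in $1+\pi\mathcal O$.

### 5.1. Injectivity

It suffices to consider $w\in H_p^r(K)$ with $p$ prime and $\Phi(w)=0$. If $w=\iota w_1+\{\iota w_2,\pi\}$, then (5.1) and induction give first $w_2=0$ and then $w_1=0$. By (A) this settles the case $p\ne\operatorname{char}k$.

Let $p=\operatorname{char}k$. If $\operatorname{char}K=0$ we may replace $K$ by $L=K(\zeta)$, since restriction is injective on $H_p^r$ and $\Phi(w_L)=\Phi(w)\circ N_{L/K}$. Then $\operatorname{dlog}w=0$ by Lemma 8 (2), so $w\in U_1^r=T_{e'-1}$ by (4.4).

Thus in either characteristic $w$ lies in some $T_i$. If $i>0$, write its class modulo $T_{i-1}$ as $\tau_i\beta$. By Lemmas 8 (1) and 6 (1), $\beta$ is closed, and so $w\in T_{i-1}$. Hence $w\in T_0$. The elements of $T_0$ have the form $\iota w_1+\{\iota w_2,\pi\}$, so $w=0$.

### 5.2. Characters of prime order

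Let $\varphi\colon K_q(K)/p\to\mathbb F_p$ be continuous. By the Corollary in 3.2, subtracting characters $\Phi(w)$ with $w\in H_p^r(K)$ preserves continuity. We use such subtractions to reduce $\varphi$ to $0$.

We first arrange that $\varphi$ kills all symbols with an entry in $1+\pi\mathcal O$. If $p\ne\operatorname{char}k$ this is automatic, as $1+\pi\mathcal O$ is $p$-divisible.

Let $p=\operatorname{char}k$ and take the standard $t_l$. By Lemma 1, on $(\mathcal O^*\cup\{\pi\})^q$ the function $\varphi\{x_1,\dots,x_q\}$ depends only on the $x_l^{\pm1}$ modulo some $\pi^b$. So $\varphi$ kills $U_b$.

Suppose that $\varphi$ kills $U_{i+1}$, with $i\ge1$. For each $J$, the map $\xi\mapsto\varphi\{1-\sigma(\xi)\pi^i,t_J\}$ is a continuous homomorphism $k\to\mathbb F_p$. By Lemma 3 (2) it equals $\psi_k(a_J\xi)$ for some $a_J\in k$. On the other hand,
$$\xi\operatorname{dlog}t_1\wedge\dots\wedge\operatorname{dlog}t_n\mapsto\psi_k(\xi)$$
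is a non-zero map on $\Omega^n_0$ which kills the images of $d$ and $F-1$. By (4.2) it is a non-zero multiple of Res. Therefore $\varphi\circ\rho_i=\mathrm{Res}(\beta\wedge\cdot)$ for some $\beta\in\Omega^r_{-i}$. By Proposition 3, after a subtraction $\varphi$ kills $U_i$. Repeating this, we reach $U_1$.

Now $\{\xi_1,\dots,\xi_q\}\mapsto\varphi\{\sigma(\xi_1),\dots,\sigma(\xi_q)\}$ is a well-defined character of $K_q(k)/p$, continuous by Lemma 2 (1). By induction and (5.1), after subtracting some $\Phi(\{\iota w_2,\pi\})$ the character $\varphi$ kills all symbols of units. In the same way, $\varphi\{\sigma(\xi_1),\dots,\sigma(\xi_{q-1}),\pi\}$ defines a continuous character of $K_{q-1}(k)/p$, which by induction is some $\Phi(w_1)$. By (5.1), $\varphi=\Phi(\iota w_1)$.

### 5.3. Characters of prime power order

Let $\varphi$ be continuous of order $pm$, where $m>1$ is a power of $p$. By induction on the order, $p\varphi=\Phi(w)$ for some $w$, and $w\in H_m^r(K)$ by 5.1. It suffices to show that $w=pw'$ for some $w'\in H^r(K)$, because 5.2 then applies to $\varphi-\Phi(w')$.

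If $p=\operatorname{char}K$, the group $H^r(K)$ is $p$-divisible. Otherwise consider the exact sequences
$$0\to\mu_p^{\otimes(r-1)}\to\mu_{pm}^{\otimes(r-1)}\to\mu_m^{\otimes(r-1)}\to0,\qquad 0\to\mu_m^{\otimes q}\to\mu_{pm}^{\otimes q}\to\mu_p^{\otimes q}\to0.$$
They are dual to each other with values in $\mu_{pm}^{\otimes n}$. Write $\delta$ for both connecting maps. We have to prove that $\delta w=0$.

Let $y\in H^{q-1}(K,\mu_p^{\otimes q})$. By (C), $\delta y$ is the symbol of some $\xi\in K_q(K)$. Its image in $H^q(K,\mu_{pm}^{\otimes q})$ is zero and is the symbol of $p\xi$. So $p\xi\in pmK_q(K)$ by (C) again, and
$$\pm\,\mathrm{inv}(\delta w\cup y)=\mathrm{inv}(w\cup\delta y)=\Phi(w)(\xi)=\varphi(p\xi)=0.$$

Let $L=K(\mu_p)$ and regard $(\delta w)_L$ as an element of $H_p^{r+1}(L)$. Taking for $y$ the corestrictions of symbols from $L$, we see that $(\delta w)_L$ annihilates $K_{q-1}(L)$. It vanishes by the injectivity of $\Phi$ for $L$. Since $[L:K]$ is prime to $p$, we get $\delta w=0$.

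A continuous character of finite order is the sum of its primary components, which are multiples of it and hence continuous. This completes the proof of Theorem 2. ∎

### 5.4. Proof of Theorem 1

Finite abelian extensions $L/K$ correspond bijectively to finite subgroups $X_L$ of $H^1(K)$. By (B), $N_{L/K}K_n(L)$ is the common kernel of the characters in $\Phi(X_L)$. By Theorem 2 for $r=1$, the groups $\Phi(X_L)$ run exactly once through the finite groups of continuous characters of $K_n(K)$.

Taking the common kernel is a bijection from the finite groups of characters of $K_n(K)$ to its subgroups $N$ of finite index. Such an $N$ is open if and only if every character of $K_n(K)/N$ is continuous, because these finitely many characters separate the points of $K_n(K)/N$. The theorem follows. ∎
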